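# A short proof that detecting inclusion dependencies is W[3]-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bläsius, Friedrich and Schirneck proved that detecting an inclusion dependency of size $k$ is W[3]-complete. We give a one-page proof from the definition of W[3]. One explicit pair of tables replaces their three database constructions, and a short direct argument replaces their use of the Antimonotone Collapse Theorem. We also recover the other three theorems of their paper. Finally, we answer their question whether listing minimal functional dependencies reduces parsimoniously to the transversal hypergraph problem.

## 1. Introduction

### Definitions and main theorem

A *table* over a finite set $R$ of columns is a finite set of *rows*, each a function on $R$. Let $\mathfrak r$ and $\mathfrak s$ be tables over $R$ and $S$. An *inclusion dependency* (IND) is an injection $\sigma\colon X\to S$, with $X\subseteq R$, such that

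$$\forall r\in\mathfrak r\ \ \exists s\in\mathfrak s\ \ \forall a\in X:\quad r(a)=s(\sigma(a)).$$

Its *size* is $|X|$. In the *identity variant*, $R=S$ and we require $\sigma(a)=a$ for all $a\in X$.

A *term* is a conjunction of literals, a *DNF* is a disjunction of terms, and a *3-normalized formula* is a conjunction of DNFs. A formula is *antimonotone* if all its literals are negative. Each formula comes with its set of variables. Empty conjunctions are true and empty disjunctions are false. We identify an assignment with its set of true variables, whose size is its *weight*.

As in [2], W[3] is the class of problems that FPT-reduce to the following one: given a 3-normalized formula and a parameter $k\ge1$, is there a satisfying assignment of weight $k$? The class W[2] is defined in the same way from CNF formulas.

**Theorem 1** ([1]; [2, Theorem 2]). *Deciding whether two tables have an IND of size $k$ is W[3]-complete with parameter $k$. The same holds for the identity variant.*

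### The known proof

The simplest earlier proof I know is that of [1, 2]. It shows membership by writing the definition of an IND as a formula. Its hardness part has four ingredients:

1. the Antimonotone Collapse Theorem of Downey and Fellows [3], whose proof was simplified by Flum and Grohe [6], which removes positive literals;
2. a gadget for one antimonotone DNF with $q$ terms, consisting of a table with a row for each term and $q$ differently masked copies of that table [2, Lemma 13];
3. a construction that combines pairs of tables to express conjunction [2, Lemma 12];
4. a further reduction from the identity variant to the general problem [2, Lemma 10].

Hannula, Song and Link [7] follow the same scheme for independence statements. The topic is also treated in a thesis [9] and in lecture slides [10], whose details I have not compared.

### What is new

**One construction replaces ingredients 2–4.** Step 2 below handles the whole formula and both variants at once, and its correctness is a single equivalence. For $m\geq 1$ DNFs with $q_1,\dots,q_m$ terms, the tables have $m$ and at most $\sum q_i$ rows. Those of [2] have up to $\sum q_i$ and $\sum q_i^2$ rows. If one grants ingredient 1, as [2] does, Step 2 is the entire hardness proof.

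**Ingredient 1 need not be cited.** Step 3 removes positive literals in a few lines, so the proof of Theorem 1 uses no outside result.

**An open problem of [2] is solved.** Lemma 4 encodes the minimal hitting sets of many hypergraphs in a single one. It is not needed for Theorem 1.

Three ideas in Section 2 are borrowed. Step 1 is the membership argument of [2, Lemma 11]. Column-specific values are used to force the identity map in [2, Lemma 10]. Encoding a weight-$k$ assignment by $k$ slots, each holding one variable, is standard in work on the W-hierarchy [3, 4, 6].

## 2. Proof of Theorem 1

A set *fits* a family of sets if it is contained in some member of the family. A *system* on a finite set $C$ is a list $\mathcal F_1,\dots,\mathcal F_m$ of families of subsets of $C$. A *solution* is a set $X\subseteq C$ that fits every $\mathcal F_i$. Equivalently, $X$ satisfies

$$\bigwedge_{i=1}^m\ \bigvee_{B\in\mathcal F_i}\ \bigwedge_{c\in C\setminus B}\neg c. \tag{1}$$

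So systems are just another notation for antimonotone 3-normalized formulas.

When $C=U\times W$, the *matching families* are the families $\{C\setminus\{c\},\,C\setminus\{d\}\}$, one for every two distinct $c,d\in C$ that share a coordinate. A set fits all of them exactly when it is the graph of an injection from a subset of $U$ into $W$. We identify maps with their graphs.

### Step 1. From tables to a system

Given $\mathfrak r$ and $\mathfrak s$, let $C=R\times S$. Take the matching families and, for each $r\in\mathfrak r$, the family

$$\bigl\{\,\{(a,b): r(a)=s(b)\}\ :\ s\in\mathfrak s\,\bigr\}.$$

By definition, the solutions are exactly the INDs. For the identity variant, let $C=R$ and take only the families $\{\{a:r(a)=s(a)\}:s\in\mathfrak s\}$, one for each $r\in\mathfrak r$.

By (1), both problems are in W[3].

### Step 2. From a system to tables

*Given a system on $C$, one can compute in polynomial time two tables over $C$ whose INDs are exactly the identity maps on its solutions.*

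We may assume $m\ge1$, by adding the family $\{C\}$ if necessary. For $1\le i\le m$ and $B\subseteq C$, define the row

$$\rho_{i,B}(c)=\begin{cases}(i,c)&\text{if }c\in B,\\ 0&\text{otherwise.}\end{cases}$$

Let

$$\mathfrak r=\{\rho_{i,C}:1\le i\le m\},\qquad \mathfrak s=\{\rho_{i,B}:1\le i\le m,\ B\in\mathcal F_i\}.$$

For any two columns $c,d$,

$$\rho_{i,C}(c)=\rho_{j,B}(d)\iff j=i,\ \ d=c\ \text{ and }\ c\in B.$$

Hence, for $X\neq\emptyset$, a map $\sigma\colon X\to C$ is an IND if and only if it is the identity and $X$ fits every $\mathcal F_i$.

If no family is empty, then $\emptyset$ is both a solution and an IND. If some family is empty, the system has no solutions, and we take $\mathfrak s=\emptyset$ instead.

### Step 3. From a formula to a system

*Given a 3-normalized formula $\varphi$ and $k\ge1$, one can compute in time $k!\cdot\mathrm{poly}(|\varphi|,k)$ a system that has a solution of size $k$ if and only if $\varphi$ has a satisfying assignment of weight $k$.*

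Let $V$ be the set of variables, let $[k]=\{1,\dots,k\}$, and take the matching families on $C=[k]\times V$. The sets of size $k$ that fit them are the injections $f\colon[k]\to V$. Their images $f([k])$ are exactly the assignments of weight $k$.

Let $T$ be a term, with set $P$ of unnegated variables and set $N$ of negated variables. For each injection $\pi\colon P\to[k]$, put

$$B_{T,\pi}=\{(t,v)\in C:\ v\notin N,\text{ and }v=p\text{ whenever }t=\pi(p)\text{ with }p\in P\}.$$

There are at most $k!$ such injections, and none if $|P|>k$.

The inclusion $f\subseteq B_{T,\pi}$ says that $f([k])$ avoids $N$ and that $f(\pi(p))=p$ for all $p\in P$. Some $\pi$ has the latter property if and only if $P\subseteq f([k])$, in which case we can take $\pi=f^{-1}|_P$. Therefore

$$f([k])\text{ satisfies }T\iff f\subseteq B_{T,\pi}\text{ for some }\pi.$$

For each DNF of $\varphi$, add the family of all sets $B_{T,\pi}$ with $T$ a term of that DNF. The solutions of size $k$ are then exactly the injections $f\colon[k]\to V$ whose image satisfies $\varphi$.

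### Conclusion

Step 3 followed by Step 2 is an FPT-reduction from the defining problem of W[3] to both variants, and it preserves $k$. Together with Step 1, this proves Theorem 1. ∎

## 3. Listing inclusion dependencies

The rest of the paper recovers the other theorems of [2].

A *parsimonious reduction* between listing problems consists of two polynomial-time maps. The first sends an instance $I$ to an instance $I'$. The second, given $I$, sends the solutions of $I'$ bijectively to those of $I$.

A *hitting set* of a hypergraph $\mathcal H$ is a set of vertices that meets every edge. The *transversal hypergraph problem* is to list the family $\operatorname{Tr}(\mathcal H)$ of inclusion-minimal hitting sets. An IND is *maximal* if no other IND extends it as a map.

**Theorem 2** ([2, Theorem 4]). *The following are parsimoniously equivalent: listing the maximal INDs, listing them in the identity variant, and listing the maximal satisfying assignments of an antimonotone 3-normalized formula. The transversal hypergraph problem reduces parsimoniously to each.*

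*Proof.* Steps 1 and 2 run in polynomial time. In both variants, they identify INDs ordered by extension with satisfying assignments of (1) ordered by inclusion. So they identify the maximal elements.

For the last claim, a set $T\subseteq V$ meets an edge $E$ if and only if $V\setminus T$ fits $\{V\setminus\{v\}:v\in E\}$. Take one such family for each edge. The maximal solutions are the complements of the minimal hitting sets. ∎

## 4. Keys and functional dependencies

Fix a table over $R$. A set $X\subseteq R$ is a *key*, or unique column combination, if no two distinct rows agree on $X$. For $a\in R\setminus X$, the non-trivial *functional dependency* (FD) $X\to a$ holds if any two rows that agree on $X$ also agree on $a$. Size and minimality refer to $X$.

**Theorem 3.**

*(a) With parameter $k$, it is W[2]-complete to detect a key of size $k$. The same holds for detecting an FD of size at most $k$, whether or not its right-hand side is given.*

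*(b) The problems of listing the following objects are parsimoniously equivalent:*

1. *the minimal keys of a table;*
2. *the minimal FDs of a table with a given right-hand side;*
3. *the minimal hitting sets of a hypergraph;*
4. *all minimal FDs of a table;*
5. *the pairs $(i,T)$ with $T\in\operatorname{Tr}(\mathcal H_i)$, for given hypergraphs $\mathcal H_1,\dots,\mathcal H_d$.*

Reductions to problem 1 must set aside instances with no solution at all, since every table has a key. Such instances are recognizable in polynomial time, and the same proviso is implicit in [2].

Part (a) is [2, Theorem 1]. Theorem 3 of [2] says that problems 1–3 are equivalent, that 4 and 5 are equivalent, and that 3 reduces to 4. A parsimonious reduction from 4 to 3 is posed as an open problem in [2, Section 3.3]. As reported there, the extended version of Eiter and Gottlob [5] gives a reduction with $O(|R|^4)$ extra solutions. The following lemma, which I have not found in the literature, closes the gap.

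**Lemma 4.** *Problem 5 reduces parsimoniously to problem 3.*

*Proof.* Discard every $\mathcal H_i$ that has an empty edge, as it has no hitting set. If none remains, output a hypergraph with an empty edge. Otherwise, renumber the rest and make their vertex sets $V_1,\dots,V_d$ disjoint.

Take new vertices $y_1,\dots,y_d$, and put $Y_i=\{y_1,\dots,y_i\}$, with $Y_0=\emptyset$. Let $\mathcal H$ have the edge $Y_d$ and, for each index $j$, the edges

$$Y_{j-1}\cup E\quad(E\in\mathcal H_j),\qquad\qquad Y_j\cup\{v\}\quad(v\in V_j).$$

We claim that $\operatorname{Tr}(\mathcal H)$ consists exactly of the sets

$$Z(i,T)=V_1\cup\dots\cup V_{i-1}\cup\{y_i\}\cup T,\qquad T\in\operatorname{Tr}(\mathcal H_i).$$

*Each $Z(i,T)$ is a hitting set.* The edges of index $j<i$ meet $V_j$. The edges $Y_{i-1}\cup E$ with $E\in\mathcal H_i$ meet $T$. All other edges contain $y_i$.

*Each hitting set $Z$ contains some $Z(i,T)$.* Since $Z$ meets $Y_d$, there is a least $i$ with $y_i\in Z$, and $Z$ avoids $Y_{i-1}$. The edges $Y_j\cup\{v\}$ with $j<i$ force $V_j\subseteq Z$. The edges $Y_{i-1}\cup E$ force $Z\cap V_i$ to hit $\mathcal H_i$, so it contains some $T\in\operatorname{Tr}(\mathcal H_i)$.

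*The sets $Z(i,T)$ are distinct and incomparable.* If $Z(i,T)\subseteq Z(j,T')$, then $i=j$, because each set contains exactly one new vertex. Hence $T\subseteq T'$, and $T=T'$ by minimality.

This proves the claim. The hypergraph $\mathcal H$ is computable in polynomial time, and $(i,T)$ can be read off from $Z(i,T)$. ∎

The remaining argument condenses [2, Section 3]. The use of difference sets goes back to Mannila and Räihä [8].

*Proof of Theorem 3.*

**From tables to hypergraphs.** Let $\mathcal D$ consist of the *difference sets* $\{a:r(a)\ne s(a)\}$ of distinct rows $r,s$. Put

$$\mathcal D_a=\{D\setminus\{a\}:a\in D\in\mathcal D\}.$$

The keys are the hitting sets of $\mathcal D$. For $a\notin X$, the FD $X\to a$ holds exactly when $X$ hits $\mathcal D_a$. This reduces problems 1 and 2 to problem 3, and problem 4 to problem 5.

**From hypergraphs to tables.** Given distinct nonempty sets $E_1,\dots,E_q$ of columns, form a table with the zero row and, for each $j$, the row equal to $j$ on $E_j$ and to $0$ elsewhere. Its difference sets are the $E_j$ and their pairwise unions. The unions impose no further condition on hitting $\mathcal D$ or $\mathcal D_a$, because a union containing $a$ includes some $E_j$ containing $a$.

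Let $\mathcal H$ be a hypergraph on $V$. We apply this construction in two ways.

- If $\mathcal H$ has no empty edge, use its edges. The keys are then the hitting sets of $\mathcal H$.
- With a new column $y$, use the sets $E\cup\{y\}$ for $E\in\mathcal H$ and the singletons $\{v\}$ for $v\in V$. No FD has right-hand side $v\in V$, since $\emptyset\in\mathcal D_v$. The FD $X\to y$ holds exactly when $X$ hits $\mathcal H$.

So problem 3 reduces to problems 1, 2 and 4. With Lemma 4, this proves (b).

**Detection.** Deciding whether a hypergraph has a hitting set of size $k$, or of size at most $k$, is W[2]-complete [4]. The translations between tables and hypergraphs preserve sizes. They therefore prove all of (a) except membership in W[2] when the right-hand side is not given.

For that case, we may assume $k\le|R|$. Consider the CNF formula

$$\Bigl(\bigvee_{a\in R}z_a\Bigr)\wedge\bigwedge_{a\in R}\ \bigwedge_{D\in\mathcal D_a}\Bigl(\neg z_a\vee\bigvee_{b\in D}x_b\Bigr)$$

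on the variables $x_a,z_a$ for $a\in R$. In a satisfying assignment of weight $k+1$, some $z_a$ is true, and the at most $k$ true variables $x_b$ give a hitting set of $\mathcal D_a$. Removing $a$ from this set, if present, gives an FD of size at most $k$.

Conversely, given such an FD $X\to a$, set $z_a$ and all $x_b$ with $b\in X$ to true. Padding with further $x$-variables gives a satisfying assignment of weight $k+1$. ∎
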